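# Circular-arc graphs, order dimension two, and certifying recognition in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $n$-vertex graph without universal vertices is a circular-arc graph if and only if one explicit poset with at most $2n$ elements has dimension at most two. We deduce that every non-circular-arc graph contains an obstruction consisting of $O(n)$ steps, each checkable on at most 16 vertices. We then give a certifying recognition algorithm for circular-arc graphs with optimal running time $O(n+m)$. The best previous bound was $O(n^3)$, due to Francis, Hell and Stacho.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices and $m$ edges. We write $N[v]$ for the closed neighbourhood of $v$, and $N[S]=\bigcup_{v\in S}N[v]$. A *model* of a graph assigns arcs of a circle to the vertices so that distinct vertices are adjacent exactly when their arcs meet. A graph is *circular-arc* if it has a model. Deleting universal vertices does not affect this property.

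### Previous results

Circular-arc graphs can be recognized in time $O(n+m)$, by McConnell [14] and by Kaplan and Nussbaum [10]. These algorithms give no certificate when they reject.

Francis, Hell and Stacho [8] found the first forbidden structure characterization. A graph without universal vertices or true twins is circular-arc if and only if an auxiliary supergraph, its *circular completion*, has no *anchored invertible pair*. Their certifying algorithm takes time $O(n^4)$ in the preprint and $O(n^3)$ in the proceedings version. To our knowledge this is still the best bound for general graphs. Their obstruction refers to neighbourhood inclusions in the whole completion, so its individual steps are not local conditions.

Linear-time certifying algorithms are known for subclasses, including interval graphs [13], proper and unit circular-arc graphs [11], and normal Helly circular-arc graphs [3]. The minimal non-circular-arc graphs are known among co-bipartite graphs [17], split graphs [2] and chordal graphs [5]. Cao and Krawczyk [4] give forbidden configurations for the $C_4$-free case. A connection with two-dimensional posets is classical for co-bipartite graphs (Trotter and Moore [17], Spinrad [16]).

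### New results

Let $G=(V,E)$ be nonempty and without universal vertices. Let
$$P=\{N[v]:v\in V\}\ \cup\ \{N[V\setminus N[v]]:v\in V\},$$
ordered by inclusion, written $\le$. Fix a minimal element $z$ of $P$. One may take $z=N[s]$ for a vertex $s$ of minimum degree, since every member of $P$ contains some $N[v]$.

Put $U=\{a\in P:z\le a\}$. Define $Q_z=(P,\preceq)$ by declaring $a\preceq b$ in exactly these two cases:

- $a,b$ are both in $U$ or both outside $U$, and $a\le b$;
- $a\in U$, $b\notin U$, and $b\not\le a$.

This is a partial order. Indeed, the condition $b\not\le a$ survives decreasing $a$ or increasing $b$.

Our obstruction, a *twist*, is defined in Section 4. It is a sequence of triples in which each step preserves cyclic orientation and the last triple is the first with two entries exchanged. Each step is justified inside an induced subgraph of $G$ with at most 16 vertices.

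**Theorem 1.** *For $G$ and $z$ as above, the following are equivalent.*

- (a) *$G$ is a circular-arc graph.*
- (b) *$P$ is isomorphic to the inclusion order of a family of circular arcs.*
- (c) *$Q_z$ has dimension at most two.*
- (d) *$G$ has no twist.*

*If these conditions fail, then $G$ has a twist of length $O(n)$.*

**Theorem 2.** *There is a deterministic $O(n+m)$-time algorithm that, given any graph, returns either a circular-arc model or a twist of length $O(n)$. The twist can be verified with $O(n)$ adjacency queries and $O(n)$ additional time.*

The running time and the length bound are optimal up to constant factors. Theorem 1 also has two structural consequences.

1. A graph $G$ as above is circular-arc if and only if $Q_z$ contains none of the 3-irreducible posets, which were listed explicitly by Kelly [12] and by Trotter and Moore [17].
2. Every non-circular-arc graph has a set of $O(n)$ vertex pairs such that every graph with the same adjacencies on these pairs is non-circular-arc.

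Section 6 recovers the obstruction of [8] with walks of linear length. We do not determine the list of minimal forbidden induced subgraphs.

**Sources of ideas.** We use normalized models [9], arc flipping [14], and the completion and avoidance relation of [8]. Passing from $P$ to $Q_z$ is an order version of the switching used by Rotem and Urrutia [15] for circular permutation graphs. Step 1 of Section 3.2 is akin to the characterization of interval graphs by Ferrers dimension two (see [1]). The only algorithms used as black boxes are those of [14] and [13].

## 2. Signed vertices and tight models

In this section $G$ has no universal vertex.

Each vertex $v$ gives two *signed vertices* $v^+$ and $v^-$, with *base* $v$. A bar changes the sign. Put
$$S(v^+)=\{v\},\qquad S(v^-)=V\setminus N[v],\qquad M(x)=N[S(x)].$$
Say that $x$ *touches* $y$ if some $p\in S(x)$ and $q\in S(y)$ are equal or adjacent. We call $(p,q)$ a *witness*. Otherwise write $x\perp y$. Every $x$ touches itself, and $x\perp\bar x$.

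Write $x\le y$ if $M(x)\subseteq M(y)$. Then
$$x\le y\iff x\perp\bar y\iff \bar y\le\bar x. \tag{1}$$
Indeed, $M(y)$ misses $S(\bar y)$, so $x\le y$ implies $x\perp\bar y$. Conversely, suppose $x\perp\bar y$. If $y=v^+$, this says $M(x)\subseteq N[v]$. If $y=v^-$, it says $S(x)\subseteq S(y)$. In both cases $x\le y$. The second equivalence follows from the symmetry of $\perp$.

The poset $P$ arises by identifying signed vertices with the same set $M(x)$. By (1), the bar and $\perp$ are well defined on $P$. Moreover,
$$\text{no }x\text{ satisfies both }x\le y\text{ and }x\le\bar y, \tag{2}$$
since otherwise $x\le y\le\bar x$ and so $x\perp x$. In particular, $x\perp y$ implies that $x$ and $y$ are incomparable.

Without loss of generality, all arcs are open arcs of $\mathbb R/\mathbb Z$ of length strictly between 0 and 1. Each has a *start* and an *end* in the positive direction. Let $A^c$ denote the interior of the complement of an arc $A$. Then $A\subseteq B$ if and only if $A\cap B^c=\emptyset$.

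Extend a model $A$ to signed vertices by $A(v^+)=A(v)$ and $A(v^-)=A(v)^c$. If $p\in S(x)$, then $A(p)\subseteq A(x)$. Hence touching signed vertices have intersecting arcs. Consequently, in every model,
$$x\not\le y\ \Longrightarrow\ A(x)\not\subseteq A(y). \tag{3}$$

Call a model *tight* if every vertex $v$ has a non-neighbour whose arc starts at the end of $A(v)$, and a non-neighbour whose arc ends at the start of $A(v)$. Fix one of each and call them the *blockers* of $v$.

**Lemma 3.**

1. *Every model can be deformed continuously, through models, into a tight model. Given the cyclic order of the endpoints, a tight model and its blockers can be computed in time $O(n+m)$.*
2. *In a tight model, if $A(x)$ meets $A(y)$, then $x$ touches $y$. There is a witness among the bases of $x,y$ and their blockers. Thus $x\le y$ if and only if $A(x)\subseteq A(y)$.*

*Proof.* (1) In a first round, slide the end of each arc forward until it reaches the start of a non-neighbour's arc. In a second round, slide each start backward until it reaches the end of a non-neighbour's arc. Adjacencies never change. A start that stopped an arc in the first round cannot move in the second, so the result is tight.

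In each round the target endpoints are stationary, and we bucket-sort them once. After marking the neighbours of $v$, the search for its blocker skips at most $\deg v$ targets. The total time is $O(n+m)$.

(2) Let $u,v$ be the bases of $x,y$. If both signs are positive, $(u,v)$ is a witness.

Suppose $x=u^+$ and $y=v^-$. If $u\notin N[v]$, use $(u,u)$. Otherwise $A(u)$ meets both $A(v)$ and $A(v)^c$, so it contains an endpoint of $A(v)$. It therefore meets the arc of a blocker $q$ of $v$, and $(u,q)$ is a witness.

Suppose both signs are negative. A component of $A(x)\cap A(y)$ starts at the end of $A(u)$ or of $A(v)$, say of $A(v)$. Then $A(q)$ meets $A(u^-)$ for a blocker $q$ of $v$. By the preceding case, $u^-$ touches $q^+$ with a witness $(p,q)$, where $p=q$ or $p$ is a blocker of $u$. Since $q\in S(v^-)$, this is also a witness for $x,y$. ∎

Lemma 3 proves (a)⇒(b) in Theorem 1.

## 3. The dimension criterion

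The poset $Q_z$ has dimension at most two exactly when there are injective functions $l,r:P\to\mathbb R$ such that
$$a\prec b\iff l(b)<l(a)\ \text{ and }\ r(a)<r(b). \tag{4}$$

### 3.1. Proof of (b)⇒(c)

Represent $P$ by inclusion of arcs $A(a)$. We may assume that all endpoints are distinct: extend the $i$-th arc in a linear extension of $P$ by $i\delta$ at both ends, for a small $\delta>0$. Rotate so that $A(z)=(0,\varepsilon)$.

Lift $A(a)$ to a real interval $(l(a),t(a))$ with $0<l(a)\le1$.

- If $a\in U$, then $1+\varepsilon\le t(a)<2$. Put $r(a)=t(a)-1$, so that $r(a)<l(a)$.
- If $a\notin U$, then $t(a)<1+\varepsilon$, and $t(a)>\varepsilon$ by minimality of $z$. Put $r(a)=t(a)$, so that $r(a)>l(a)$.

Both $l$ and $r$ are injective. Any two values of $l$ differ by less than 1, and the same holds for $r$.

For distinct $a,b$, we have $a<b$ exactly when $l(b)+k<l(a)$ and $t(a)<t(b)+k$ for some integer $k$. If $a,b$ are both in $U$ or both outside $U$, only $k=0$ is possible, and (4) follows.

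Now let $a\in U$ and $b\notin U$. Then $b<a$ exactly when $l(a)+k<l(b)$ and $r(b)<r(a)+1+k$ for some $k$, necessarily $0$ or $-1$. This is equivalent to "$l(a)<l(b)$ or $r(b)<r(a)$". Negating gives (4) for the pair $(a,b)$. For the pair $(b,a)$ both sides of (4) are false, because $l(a)<l(b)$ implies $r(a)<l(a)<l(b)<r(b)$. ∎

### 3.2. Proof of (c)⇒(a)

Let $l,r$ satisfy (4). They need not respect the bar operation in any way, and our task is to build a representation that does.

Say that $a$ *precedes* $b$ if $l(a)<l(b)$ and $r(a)<r(b)$. Two elements are incomparable in $Q_z$ exactly when one precedes the other. Put
$$D=\{d\in P:d\le\bar z\}=\{\bar a:a\in U\},\qquad X=P\setminus(U\cup D).$$
The sets $U,D,X$ partition $P$, and $X$ is closed under the bar. The orders $\le$ and $\preceq$ agree on $D\cup X$. For $d\in D$ and $a\in D\cup X$, the definition of $Q_z$ gives
$$d\perp a\iff \bar d\not\prec a. \tag{5}$$
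In particular, $\bar d\prec d\preceq\bar z$.

**Step 1: intervals for $D$.** Introduce symbols $L_d,R_d$ for $d\in D$, with two numerical keys:
$$\rho(L_d)=r(\bar d),\quad \rho(R_d)=r(d),\qquad \lambda(L_d)=l(d),\quad\lambda(R_d)=l(\bar d).$$
Since $\bar d\prec d$, both keys put $L_d$ before $R_d$.

Let $\alpha(d,e)$ mean $\rho(R_d)<\rho(L_e)$, and let $\beta(d,e)$ mean $\lambda(R_d)<\lambda(L_e)$. Both relations are asymmetric. By (4) and (5),
$$d\perp e\iff\alpha(d,e)\text{ or }\beta(e,d).$$
If $\alpha(d,e)$ holds, then $e\perp d$, so $\alpha(e,d)$ or $\beta(d,e)$ holds. Asymmetry leaves only $\beta(d,e)$. Likewise $\beta(d,e)$ implies $\alpha(d,e)$. Thus *the two keys agree on every comparison of an $L$-symbol with an $R$-symbol.*

List the $L$-symbols by increasing $\rho$. For each $d$, the set $\{L_e:\alpha(d,e)\}$ is a final segment of this list. Since $\alpha=\beta$, this segment weakly shrinks as $\lambda(R_d)$ grows. Insert $R_d$ just before it, breaking ties by $\lambda$. We obtain a sequence $\Sigma$ in which:

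- $L$-symbols are ordered by $\rho$;
- $R$-symbols are ordered by $\lambda$;
- each mixed pair is ordered according to both keys.

Let $I_d$ be the interval from $L_d$ to $R_d$. Then $I_d\cap I_e=\emptyset$ if and only if $d\perp e$. Also, $I_d\subsetneq I_e$ if and only if $r(\bar e)<r(\bar d)$ and $l(\bar d)<l(\bar e)$. By (4) and (1), this is equivalent to $d<e$.

**Step 2: choosing half of $X$.** For $x\in X$, the elements $x$ and $\bar x$ are incomparable. Hence
$$Y=\{x\in X:x\text{ precedes }\bar x\}$$
contains exactly one of them.

A *component* will mean a component of the comparability graph on $X$. The set $Y$ is a union of components. To see this, let $x\in Y$ and $y\in X$. If $x<y$, then $l(y)<l(x)<l(\bar x)<l(\bar y)$. If $y<x$, then $r(y)<r(x)<r(\bar x)<r(\bar y)$. In both cases $y\in Y$.

An element cannot precede one member of a comparable pair and follow the other. So, for any two distinct components, all elements of one precede all elements of the other.

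Since $\bar z$ is maximal in $P$, every $x\in X$ is incomparable with $\bar z$. Call $x$ *left* if it precedes $\bar z$, and *right* otherwise. This is constant on components, and the bar maps components to components. Thus each component in $Y$ has one of three types:

1. $x$ is left and $\bar x$ is right;
2. $x$ and $\bar x$ are both left;
3. $x$ and $\bar x$ are both right.

**Step 3: positions for the elements of $Y$.** For $x\in Y$ define
$$C(x)=\{R_d:d\le x\}\cup\{L_d:d\text{ touches }x\},$$
where $d$ ranges over $D$. From (4), (5) and $\bar d\prec d\preceq\bar z$ we get
$$C(x)=\{\sigma\in\Sigma:\rho(\sigma)<r(x)\}\quad\text{if }x\text{ is left}, \tag{6}$$
$$C(x)=\{\sigma\in\Sigma:\lambda(\sigma)<l(\bar x)\}\quad\text{if }\bar x\text{ is right}. \tag{7}$$
For (6), use that $l(x)<l(d)<l(\bar d)$ for all $d\in D$. For (7), use that $r(\bar d)<r(d)<r(\bar x)$, that $d\le x$ means $\bar d\not\prec\bar x$, and that $d$ touches $x$ exactly when $d\not\prec\bar x$.

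In type 2, $C(x)$ contains no $R$-symbol. Indeed, $d\le x$ would give $r(d)<r(x)<r(\bar x)$. As $\bar x$ is left, this gives $d\le\bar x$, contrary to (2).

In type 3, $C(x)$ contains every $L$-symbol. Indeed, $d\le\bar x$ would give $l(x)<l(\bar x)<l(d)$. As $x$ is right, this gives $d\le x$, again contrary to (2).

It follows that *$C(x)$ is an initial segment of $\Sigma$*:

- Its $L$-symbols are initial among the $L$-symbols, by (6) in types 1 and 2, and trivially in type 3.
- Its $R$-symbols are initial among the $R$-symbols, by (7) in types 1 and 3, and trivially in type 2.
- If it contains the later symbol of a mixed pair, it contains the earlier one, by whichever of (6) and (7) applies.

Next, any two distinct components in $Y$ can be named $K,K'$ so that
$$C(x)\subseteq C(x')\quad\text{for all }x\in K,\ x'\in K'. \tag{8}$$
If neither has type 3, use (6) and the fact that one component precedes the other. If neither has type 2, use (7) and the same fact for their images under the bar. Otherwise let $K$ have type 2 and $K'$ type 3. Then $C(x)$ consists of $L$-symbols, all of which lie in $C(x')$.

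Sort the components in $Y$ by $\min_{x\in K}|C(x)|+\max_{x\in K}|C(x)|$. Then (8) holds whenever $K$ comes before $K'$.

**Step 4: the model.** Define two linear orders $<_1,<_2$ on $Y$. Both list the components in the order just chosen. Inside a component of type 1 or 2, they sort by $r(x)$ and by $l(x)$, respectively. Inside a component of type 3, they sort by $l(\bar x)$ and by $r(\bar x)$, respectively. By (1), (4) and (6)–(8),
$$x<y\iff x<_1y\text{ and }y<_2x,\qquad\quad x<_1y\ \Longrightarrow\ C(x)\subseteq C(y).$$

For each $x\in Y$, insert a symbol $R_x$ in the gap of $\Sigma$ following $C(x)$, breaking ties by $<_1$. These symbols then occur in the order $<_1$. Prepend symbols $L_x$ for $x\in Y$, in the order $<_2$. Let $I_x$ run from $L_x$ to $R_x$.

We claim that for all $a,b\in T:=D\cup Y$,
$$I_a\subseteq I_b\iff a\le b,\qquad I_a\cap I_b=\emptyset\iff a\perp b,\qquad \bar a\text{ touches }\bar b. \tag{9}$$

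For two elements of $D$, the two equivalences were proved in Step 1. For $d\in D$ and $x\in Y$, they follow from the definition of $C(x)$, together with $I_x\not\subseteq I_d$ and $x\not\le d$. For $x,y\in Y$, inclusion is correct by the choice of the two orders. Their intervals meet, and $x$ touches $y$, because $x\le\bar y$ would put $\bar y$ in $Y$.

For the last assertion, $\bar a\perp\bar b$ would give $\bar a\le b$ and $\bar b\le a$. If one of $a,b$ is in $D$, this puts the other in $U$. If both are in $Y$, it puts $\bar a$ in $Y$. Both outcomes are impossible, so (9) holds.

The set $T$ contains exactly one member of each pair $\{a,\bar a\}$. Close the line into a circle, and put $A(a)=I_a$ and $A(\bar a)=I_a^c$ for $a\in T$. All the complementary arcs contain the added point. By (9), two elements of $P$ touch exactly when their arcs meet. Therefore $v\mapsto A(v^+)$ is a model of $G$. ∎

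## 4. Twists

Let $H$ be a graph without universal vertices. A *triad* of $H$ is an ordered triple of pairwise incomparable signed vertices. A *move in $H$* takes a triad $(z,x,y)$ to a triad $(z,x',y)$, or a triad $(z,y,x)$ to a triad $(z,y,x')$, provided that one of the following holds in $H$:

- **(M1)** $x\le x'$ or $x'\le x$;
- **(M2)** $x$ touches $x'$, and neither $y$ nor $z$ touches both $x$ and $x'$.

**Definition.** A *twist of length $k\ge1$* in an arbitrary graph $G$ consists of triples of signed vertices
$$(z,x_0,y_0),\ (z,x_1,y_1),\ \dots,\ (z,x_k,y_k)=(z,y_0,x_0)$$
and sets $W_1,\dots,W_k\subseteq V(G)$, called *windows*. Each $W_i$ has at most 16 vertices, $G[W_i]$ has no universal vertex, and the $i$-th step is a move in $G[W_i]$.

All relations in step $i$ are evaluated in $G[W_i]$. So a twist in an induced subgraph of $G$ is also a twist in $G$.

For example, take a 4-cycle $abcd$ and an isolated vertex $s$. With all signs positive and every window equal to the whole graph,
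$$(s,a,c),\ (s,b,c),\ (s,b,d),\ (s,c,d),\ (s,c,a)$$
is a twist.

**Lemma 4.** *A circular-arc graph has no twist.*

*Proof.* By (3), the arcs of a triad of $H$ are pairwise non-nested in every model of $H$. Their starts are therefore distinct. Call the cyclic order of these starts the *orientation* of the triad. It is unchanged by continuous deformation through models.

We show that a move in $H$ preserves orientation in every model of $H$. By Lemma 3 we may assume that the model is tight.

Suppose that replacing $x$ by $x'$ changes the orientation. Then the starts of $A(y)$ and $A(z)$ separate the start of $A(x)$ from that of $A(x')$. The arcs $A(x)$ and $A(x')$ meet, so we may name them so that the start of $A(x')$ lies in $A(x)$. In case (M1), we do this by taking $A(x')\subseteq A(x)$.

For some $w\in\{y,z\}$ we can now lift $A(x),A(w),A(x')$ to real intervals $(a,b)$, $(a',b')$, $(a'',b'')$ with $a<a'<a''<b$. Since $A(w)$ is nested with neither of the other two arcs, $b<b'<b''$. Thus $A(x')\not\subseteq A(x)$, which excludes (M1). Also $A(w)$ meets both $A(x)$ and $A(x')$. By tightness $w$ touches both $x$ and $x'$, which excludes (M2).

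Finally, suppose that $G$ has both a model and a twist. Restricting the model to each window shows that all triples of the twist have the same orientation. This is impossible for $(z,x_0,y_0)$ and $(z,y_0,x_0)$. ∎

For the converse we use a result of Kratsch, McConnell, Mehlhorn and Spinrad. The *incompatibility graph* of a graph $F$ has as vertices the ordered pairs $(a,b)$ with $ab\in E(F)$. Its vertices $(a,b)$ and $(b,c)$ are adjacent when $a=c$ or $ac\notin E(F)$.

**Theorem A** ([13]). *If $F$ is not a permutation graph, one can find, in time $O(|V(F)|+|E(F)|)$, an odd cycle of length $O(|V(F)|)$ in the incompatibility graph of $F$ or in that of its complement.*

A *reversing chain* in a poset is a sequence of ordered incomparable pairs
$$(a_0,b_0),\ \dots,\ (a_k,b_k)=(b_0,a_0)$$
in which consecutive pairs agree in one coordinate and are equal or comparable in the other.

**Corollary 5.** *In a poset of dimension greater than two, with $N$ elements and $N'$ comparable pairs, a reversing chain of length $O(N)$ can be found in time $O(N+N')$.*

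*Proof.* Let $F$ be the comparability graph. By the theorem of Dushnik and Miller [7], a poset has dimension at most two exactly when its incomparability graph is transitively orientable. So $F$ is not a permutation graph.

The incompatibility graph of $F$ is bipartite, with the increasing pairs on one side and the decreasing pairs on the other. Hence Theorem A returns an odd cycle for the complement of $F$. Traverse it once, reversing every second pair. The result is a reversing chain. ∎

**Lemma 6.** *A reversing chain of length $k$ in $Q_z$ gives a twist of length $k$ in $G$. Each window is obtained from a constant number of witnesses.*

*Proof.* Put $\pi(a)=\bar a$ for $a\in U$, and $\pi(a)=a$ otherwise. Then $\pi(a)\notin U$. Since $z$ is minimal, $\pi(a)$ is incomparable with $z$.

Let $a,b$ be incomparable in $Q_z$. If both are in $U$ or both are outside $U$, then $\pi(a),\pi(b)$ are incomparable in $P$. If $a\in U$ and $b\notin U$, then $b\le a$. Thus
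$$\pi(a)\perp\pi(b)\quad\text{if exactly one of }a,b\text{ lies in }U. \tag{10}$$
In either case $(z,\pi(a),\pi(b))$ is a triad. Here and below we fix one signed vertex to represent each element of $P$.

Consider a step of the chain that exchanges $a$ and $a'$ and keeps $b$. If $a,a'$ are both in $U$ or both outside $U$, their images satisfy (M1).

Otherwise, say $a\in U$ and $a'\notin U$. Then $a\prec a'$, so $\pi(a)$ touches $\pi(a')$. We have $z\perp\pi(a)$ because $z\le a$. By (10), $\pi(b)\perp\pi(a)$ or $\pi(b)\perp\pi(a')$. So (M2) holds. Hence the triples $(z,\pi(a_i),\pi(b_i))$ are joined by moves in $G$.

It remains to choose a window for each move. Start with the at most four bases involved. The move requires five pairs to be incomparable. For such a pair $x,y$, add a witness that $x$ touches $\bar y$ and a witness that $\bar x$ touches $y$. Exactly two of $x,\bar x,y,\bar y$ are negative, so this adds at most two vertices. For (M2), also add a witness that $x$ touches $x'$. The resulting set $W$ has at most $4+10+2=16$ vertices.

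Every base has a non-neighbour in $W$, and every other vertex of $W$ is a non-neighbour of a base. So $G[W]$ has no universal vertex. All required touchings hold in $G[W]$ by construction. By (1), all remaining requirements are instances of $\perp$, and these pass to induced subgraphs. ∎

Lemma 4 proves (a)⇒(d). If (c) fails, Corollary 5 and Lemma 6 give a twist of length $O(|P|)=O(n)$. **This completes the proof of Theorem 1.**

## 5. The linear-time algorithm

Constructing $Q_z$ requires neighbourhood inclusions. A model would supply them through Lemma 3, but the graphs we must reject have no model. We therefore pass to a non-circular-arc induced subgraph that is described by five models.

We use McConnell's algorithm [14], which in time $O(n+m)$ returns a model or correctly reports that none exists.

**Lemma 7.** *Given a non-circular-arc graph, one can find in time $O(n+m)$ a non-circular-arc induced subgraph $G'$, a partition $V_1,\dots,V_5$ of its vertex set, and a model of each $G'-V_i$.*

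*Proof.* Every graph on at most four vertices is circular-arc, so $n\ge5$. Give each vertex the weight $w(v)=1+\deg v$. The total weight is $t=n+2m$.

Bucket-sort the vertices as $v_1,\dots,v_n$ by non-increasing weight, and let $V_i=\{v_j:j\equiv i \pmod 5\}$. Put $t'=\sum_{j\ge5}w(v_j)$. Then $t'\ge n-4\ge n/5$, so $t\le4n+t'\le21t'$. By the sorting,
$$w(V_i)\ge w(V_5)\ge t'/5\ge t/105.$$

Run the recognition algorithm on the five graphs $G-V_i$. If all have models, stop. Otherwise recurse on one that has none. Its total weight is at most $(104/105)\,t$. Each round takes time $O(t)$, so the total time is $O(n+m)$. ∎

Delete the universal vertices of $G'$ and rename the result $G$. It is still non-circular-arc, and we still have a model of each $G_i=G-V_i$. **Any four vertices of $G$ lie together in some $G_i$.** In particular, the models let us test adjacency in constant time.

**Lemma 8.** *After $O(n+m)$ preprocessing, one can decide in constant time whether two signed vertices of $G$ touch, and find a witness if they do.*

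*Proof.* Delete from each $G_i$ its own universal vertices, and compute a tight model of what remains. Let $B(v)$ consist of $v$ and its blockers in these models. Then $|B(v)|\le9$.

Suppose that $x$ and $y$, with bases $u$ and $v$, touch in $G$. We claim that they have a witness within $B(u)\cup B(v)$. Take any witness $(p,q)$ and a graph $G_i$ containing $u,v,p,q$.

If neither $u$ nor $v$ is universal in $G_i$, then neither is $p$ or $q$. So $x$ touches $y$ in the graph whose tight model we computed, and their arcs meet. Lemma 3 gives the required witness, which is also a witness in $G$.

Otherwise, say $u$ is universal in $G_i$. Since $p\in S(x)$ lies in $G_i$, we have $x=u^+$. If $y=v^+$, then $(u,v)$ is a witness. If $y=v^-$, then $v$ has the non-neighbour $q$ in $G_i$, so it has a blocker $q'$ there. Then $(u,q')$ is a witness.

This proves the claim. A query is answered by trying all pairs from $B(u)\cup B(v)$. ∎

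**Lemma 9.** *Let $s$ have minimum degree in $G$ and let $z=N[s]$. Then $Q_z$ has $O(n+m)$ comparable pairs and can be constructed in time $O(n+m)$.*

*Proof.* By (1) and Lemma 8, membership in $U$ and the relation $\preceq$ can be tested in constant time on signed vertices.

Let $u,v$ be distinct, nonadjacent, and outside $N[s]$. Then $u^-,v^-\in U$ and $u^+,v^+\notin U$. Since $u^+\perp v^+$, both $\{u^+,v^+\}$ and $\{u^-,v^-\}$ are incomparable pairs in $P$. Also $u^+\le v^-$ and $v^+\le u^-$. So all four pairs with bases $u$ and $v$ are incomparable in $Q_z$.

It therefore suffices to test pairs whose bases are equal, are adjacent, or include a vertex of $N[s]$. There are $O(n+m)$ such pairs, because $n\,|N[s]|\le n+2m$. The same tests identify signed vertices that represent the same element of $P$. We keep one from each class. ∎

**Proof of Theorem 2.** Run the recognition algorithm, and return the model if one is found. Otherwise:

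1. Apply Lemma 7 and delete universal vertices.
2. Build the data structure of Lemma 8 and the poset $Q_z$ of Lemma 9.
3. By Theorem 1, $Q_z$ has dimension greater than two. Find a reversing chain of length $O(n)$ by Corollary 5.
4. Convert it into a twist by Lemma 6, finding each witness in constant time by Lemma 8.

Each step takes time $O(n+m)$. The output is a twist in an induced subgraph, and hence in the input graph.

A verifier checks that the last triple is the first with its last two entries exchanged. For each step it queries the at most $\binom{16}{2}$ vertex pairs in the window and checks the definition of a move there. This takes $O(n)$ queries and $O(n)$ further time. By Lemma 4, acceptance proves that the input is not circular-arc. If only adjacency lists are available, all queries can be answered together in time $O(n+m)$ by bucket sorting. ∎

## 6. Sharpness and relation to anchored invertible pairs

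**Sharpness.** For $n\ge5$, the disjoint union of $C_{n-1}$ and an isolated vertex is not circular-arc, but all its proper induced subgraphs are. By Lemma 4, the windows of any twist cover all its vertices. So every twist in this graph has length at least $n/16$.

**Anchored invertible pairs.** We use the terminology of [8]. Suppose $G$ has no universal vertices or true twins, and let $H$ be the touching graph on $P$.

By (1), $N_H[x]\subseteq N_H[y]$ exactly when $x\le y$, and $\{x,y\}$ is a spanning pair of $H$ exactly when $\bar x\le y$. Hence $H$ is circularly paired and contains $G$ with all edge types preserved. Moreover, $u^-$ and $v^+$ represent the same element of $P$ exactly when $\{u,v\}$ is a circular pair of $G$. So $H$ has $2n-c$ vertices, where $c$ is the number of circularly paired vertices of $G$. This is the size of the circular completion [8], so $H$ is that completion.

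Now suppose $G$ is not circular-arc. The moves constructed in Lemma 6 are valid in $G$ itself. Conditions (M1) and (M2) each imply that both $y$ and $z$ avoid the edge $xx'$ of $H$. Thus the sequences $(x_i)$ and $(y_i)$ are mutually avoiding walks that avoid $z$ and exchange their endpoints. This gives the difficult direction of the Francis–Hell–Stacho theorem, with walks of length $O(n)$.

The remaining problem is to list the minimal forbidden induced subgraphs (see [4, 6]). By Theorem 1, it is equivalent to determining the minimal graphs whose poset $Q_z$ contains a 3-irreducible poset.

## References

1. A. Basu, S. Das, S. Ghosh, M. Sen. Circular-arc bigraphs and its subclasses. *J. Graph Theory* 73 (2013).
2. Y. Cao, J. Derbisz, T. Krawczyk. Characterization of chordal circular-arc graphs: I. Split graphs. arXiv:2403.01947.
3. Y. Cao, L. N. Grippo, M. D. Safe. Forbidden induced subgraphs of normal Helly circular-arc graphs: characterization and detection. arXiv:1405.0329.
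4. Y. Cao, T. Krawczyk. Characterization of circular-arc graphs: II. McConnell flipping. arXiv:2408.10892.
5. Y. Cao, T. Krawczyk. Characterization of circular-arc graphs: III. Chordal graphs. arXiv:2409.02733.
6. G. Durán, L. N. Grippo, M. D. Safe. Structural results on circular-arc graphs and circle graphs: a survey and the main open problems. *Discrete Appl. Math.* 164 (2014).
7. B. Dushnik, E. W. Miller. Partially ordered sets. *Amer. J. Math.* 63 (1941), 600–610.
8. M. Francis, P. Hell, J. Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. *Proc. SODA 2015*, 1708–1727. Preprint arXiv:1408.2639.
9. W.-L. Hsu. $O(M\cdot N)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. *SIAM J. Comput.* 24 (1995), 411–439.
10. H. Kaplan, Y. Nussbaum. A simpler linear-time recognition of circular-arc graphs. *Algorithmica* 61 (2011).
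11. H. Kaplan, Y. Nussbaum. Certifying algorithms for recognizing proper circular-arc graphs and unit circular-arc graphs. *Proc. WG 2006*, LNCS 4271.
12. D. Kelly. The 3-irreducible partially ordered sets. *Canad. J. Math.* 29 (1977), 367–383.
13. D. Kratsch, R. M. McConnell, K. Mehlhorn, J. P. Spinrad. Certifying algorithms for recognizing interval graphs and permutation graphs. *SIAM J. Comput.* 36 (2006), 326–353.
14. R. M. McConnell. Linear-time recognition of circular-arc graphs. *Algorithmica* 37 (2003), 93–147.
15. D. Rotem, J. Urrutia. Circular permutation graphs. *Networks* 12 (1982), 429–437.
16. J. Spinrad. Circular-arc graphs with clique cover number two. *J. Combin. Theory Ser. B* 44 (1988), 300–306.
17. W. T. Trotter, J. I. Moore. Characterization problems for graphs, partially ordered sets, lattices, and families of sets. *Discrete Math.* 16 (1976), 361–381.
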